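\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\title{Homogeneous pseudo-quaternionic-K\"ahlerian manifolds\\ of non-zero scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
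Let $M$ be a locally homogeneous pseudo-quaternionic-K\"ahlerian manifold of dimension $4n$ and
non-zero scalar curvature, with fundamental 4-form $\Omega$. We prove that either $M$ is locally
symmetric, or $\Omega^m$ is exact for all $m\geq n/2$. Nothing is assumed about the signature, the
completeness or the isotropy. In particular, if $M$ is compact, then it is locally symmetric. The
bound $n/2$ is sharp: for all $q>p\geq1$ we construct a geodesically complete, simply connected,
homogeneous, non-symmetric manifold with holonomy group $\Sp(1)\cdot\Sp(p,q)$ that retracts onto a
Wolf space of dimension $4p$.
\end{abstract}

\section{Introduction and the results}

Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $4n\geq8$. It is called
pseudo-quaternionic-K\"ahlerian if it is endowed with a parallel subbundle
$Q\subset\mathfrak{so}(TM)$ locally spanned by almost complex structures $I_1,I_2,I_3$ with
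$I_1I_2=-I_2I_1=I_3$. We call such triples admissible frames. They are orthonormal for a parallel
Euclidean metric $\langle\cdot,\cdot\rangle$ on $Q$. The 2-forms $\omega_a=g(I_a\cdot,\cdot)$
define the parallel fundamental form $\Omega=\sum_a\omega_a\wedge\omega_a$, and $\Omega^n$ is a
volume form. Throughout the paper the scalar curvature is non-zero.

The symmetric spaces of this kind were listed by Alekseevsky and Cort\'es \cite{AC05}. Bezvitnaya
\cite[Corollary~1]{Bez} proved that if $M$ is not locally symmetric and has signature $(4p,4q)$
with $p\neq q$, then its restricted holonomy group is the whole of $\Sp(1)\cdot\Sp(p,q)$. The next
question is a global one: which of these non-symmetric manifolds can be complete, homogeneous or
compact?

For definite metrics much is known. The compact symmetric spaces of positive scalar curvature are
the Wolf spaces \cite{Wolf}. Alekseevsky \cite{A68} showed that there are no other homogeneous
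examples with this sign of the scalar curvature, and the recent preprints \cite{OAI,HLW} on the
LeBrun--Salamon conjecture replace homogeneity by compactness. For negative scalar curvature there
are the non-symmetric homogeneous spaces of \cite{A75}; by \cite{BL}, every homogeneous example
admits a transitive solvable group. Alekseevsky and Cort\'es \cite{AC97} proved that a homogeneous
example is symmetric if it has a transitive unimodular group, in particular if it has a compact
quotient.

For indefinite metrics the isotropy may be non-reductive, orbits of subgroups may be degenerate,
and homogeneity does not imply completeness. Cort\'es \cite{C00} constructed homogeneous
pseudo-quaternionic-K\"ahlerian manifolds from extended Poincar\'e algebras. In the
para-quaternionic case, Dancer, J{\o}rgensen and Swann \cite{DJS} proved that the manifold is
symmetric if a semisimple group is transitive on its twistor space. Here we find how much of the
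cohomology of a compact manifold a non-symmetric homogeneous one can have. The answer is the same
in all signatures, and the change occurs at half the dimension.

We fix the normalization. By \cite{AC05}, the holonomy algebra contains $Q=\mathfrak{sp}(1)$, and
the $Q$-component of the curvature is a non-zero constant multiple of
$\sum_a\omega_a\otimes I_a$. We multiply $g$ by a constant, possibly negative, so that this
component is
\begin{equation}\label{RQ}
R(X,Y)_Q=-\sum_{a=1}^3\omega_a(X,Y)I_a .
\end{equation}
Then the scalar curvature is positive. \emph{Signature $(4p,4q)$ will always mean that $g$ has $4p$
positive and $4q$ negative directions when the scalar curvature is positive.} Thus the Wolf spaces
have $q=0$, and the spaces of \cite{A75} have $p=0$. We say that $M$ is locally homogeneous if the
germs of Killing fields at each point span the tangent space.

Our main results are the following.

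\begin{theorem}\label{Main}
Let $(M,g)$ be a locally homogeneous pseudo-quaternionic-K\"ahlerian manifold of dimension $4n$ and
non-zero scalar curvature. If $(M,g)$ is not locally symmetric, then $[\Omega]^m=0$ in
$H^{4m}(M,\Real)$ for all $m\geq n/2$.
\end{theorem}

\begin{theorem}\label{Examples}
Let $q>p\geq1$ and let $N=\Gr_2(\Co^{p+2})$. There exists a simply connected
pseudo-quaternionic-K\"ahlerian manifold $M$ of non-zero scalar curvature and signature $(4p,4q)$
such that
\begin{enumerate}
\item[(i)] $M$ is homogeneous and geodesically complete;
\item[(ii)] $M$ is not locally symmetric, and its holonomy group is $\Sp(1)\cdot\Sp(p,q)$;
\item[(iii)] $N$ is a positive definite quaternionic submanifold and a deformation retract of $M$;
in particular, $[\Omega]^p\neq0$.
\end{enumerate}
If $q=p+1$, then the same holds for every Wolf space $N\neq\HP^p$ of dimension $4p$.
\end{theorem}

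For $p=1$ we count $\HP^1=S^4$ and $\Gr_2(\Co^3)$ as Wolf spaces. The inequality $q>p$ means
$p<n/2$, so the bound in Theorem~\ref{Main} cannot be lowered. As far as we know,
Theorem~\ref{Examples} gives the first complete non-symmetric metrics with holonomy group
$\Sp(1)\cdot\Sp(p,q)$, $pq\neq0$.

Theorem~\ref{Main} is proved by considering the radical of the algebra of Killing fields. When the
radical is large enough, its moment map produces trivializations of a line bundle to which the
argument of Bott's vanishing theorem \cite{Bott} applies. The remaining cases are covered by the
next statement.

\begin{proposition}\label{Casimir}
Let $(M,g)$ be a pseudo-quaternionic-K\"ahlerian manifold of non-zero scalar curvature, and let
$\ff$ be a Lie algebra of Killing fields that spans each tangent space. If $S^2\ff$ contains a
non-zero $\mathrm{ad}$-invariant element, then $(M,g)$ is locally symmetric.
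\end{proposition}

We obtain three corollaries. The first two extend the theorem of \cite{A68}, and the compact and
the reductive cases of \cite{AC97}, to all signatures.

\begin{corollary}\label{C1}
A compact locally homogeneous pseudo-quaternionic-K\"ahlerian manifold of non-zero scalar curvature
is locally symmetric. The same is true of a non-compact one that contains a compact non-degenerate
quaternionic submanifold of at least half its dimension.
\end{corollary}

\begin{corollary}\label{C2}
A pseudo-quaternionic-K\"ahlerian manifold of non-zero scalar curvature with a transitive reductive
group of isometries is locally symmetric.
\end{corollary}

\begin{corollary}\label{C3}
Let $p\geq1$ and $p+q\geq2$. Consider the homogeneous pseudo-quaternionic-K\"ahlerian manifolds of
non-zero scalar curvature and signature $(4p,4q)$ that contain a Wolf space of dimension $4p$ as a
positive definite quaternionic submanifold. All of them are locally symmetric if and only if
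$q\leq p$.
\end{corollary}

Here compact manifolds have no boundary. Alekseevsky's theorem is the case $q=0$ of
Corollary~\ref{C3}. We do not know whether, for $q\leq p$, the existence of the Wolf subspace can
be replaced by completeness. Nor do we decide whether compact pseudo-quaternionic-K\"ahlerian
manifolds of non-zero scalar curvature exist with $pq\neq0$.

\section{Proof of Theorem \ref{Main}}

Let $M$ be locally homogeneous. Any two of its points have isometric neighbourhoods, so the germs
of Killing fields form a local system $\g$ of finite-dimensional Lie algebras. Every characteristic
ideal of a stalk defines a local subsystem of $\g$.

Let $K$ be a local Killing field. The endomorphism $\nabla K$ normalizes the local holonomy
algebra, hence also its simple ideal $Q$. Therefore $\nabla K$ is the sum of a section $\mu_K$ of
$Q$ and an endomorphism commuting with $Q$. Up to a factor, $K\mapsto\mu_K$ is the moment map of
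Galicki and Lawson \cite{GL}. The identity $\nabla_X\nabla K=R(X,K)$ and \eqref{RQ} give
\begin{equation}\label{dmu}
\nabla_X\mu_K=\sum_{a=1}^3\omega_a(K,X)I_a .
\end{equation}
In particular, the map $K\mapsto\mu_K$ is injective. The Lie derivative of endomorphisms is
$\mathcal L_K=\nabla_K-[\nabla K,\cdot]$, and so
\begin{equation}\label{equiv}
\mu_{[K,K']}=\mathcal L_K\mu_{K'}=-\sum_{a=1}^3\omega_a(K,K')I_a-[\mu_K,\mu_{K'}].
\end{equation}

\begin{lemma}\label{rank}
Let $\fb\subset\g$ be a non-zero local subsystem of ideals. Then the rank of the map
$\fb_x\to Q_x$, $K\mapsto\mu_K(x)$, is positive and independent of $x$. If $\dim\fb\geq2$, then the
rank is at least $2$.
\end{lemma}

\begin{proof}
The local flows of Killing fields preserve $\fb$ and $Q$, so the rank is constant. It is positive
because $K\mapsto\mu_K$ is injective. Suppose that it equals $1$. Then locally there is an
admissible frame such that $\mu_K=m_KI_1$ for all $K\in\fb$. The $I_2$-component of \eqref{dmu}
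reads $\omega_2(K,\cdot)=m_K\langle\nabla I_1,I_2\rangle$. Hence $K=m_KV$ for a vector field $V$
that does not depend on $K$. The $I_1$-component now gives $dm_K=m_K\,\omega_1(V,\cdot)$. Thus
$m_K$, and with it $K$, is determined by the value of $m_K$ at one point, and $\dim\fb=1$.
\end{proof}

Let $\pi:Z\to M$ be the unit sphere bundle of $Q$. The planes $I^\perp\subset Q$, $I\in Z$, form a
complex line bundle $L$ over $Z$: in an admissible frame with $I_1=I$, multiplication by $i$ takes
$I_2$ to $I_3$. Put $\ell=c_1(L)\in H^2(Z,\Real)$. Since $\pi^*Q=\Real\oplus L$, we have
$\ell^2=\pi^*p_1(Q)$. The integral of $\ell$ over a fibre is $2$, so integration over the fibres
takes $\ell^{2m+1}$ to $2p_1(Q)^m$. By \eqref{RQ}, the class $p_1(Q)$ is a non-zero multiple of
$[\Omega]$.

A local Killing field $K$ defines a local section $s_K$ of $L$, whose value at $I$ is the
orthogonal projection of $\mu_K$ to $I^\perp$.

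\begin{lemma}\label{vanishing}
Let $Y\subset Z$ be a submanifold and $\fb\subset\g$ a local subsystem. Suppose that the sections
$s_K$, $K\in\fb$, have no common zero on $Y$, and that the sections $s_K$, $K\in[\fb,\fb]$, vanish
on $Y$.
\begin{enumerate}
\item[(a)] Then $\ell^{n+1}|_Y=0$.
\item[(b)] Suppose in addition that for each $z\in Y$ there is $K_0\in\fb_{\pi(z)}$ such that
$\mu_{K_0}(\pi(z))\neq0$ and $s_{K_0}$ vanishes on $Y$ near $z$. Then $\ell^{n}|_Y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the bundle of admissible frames $(I_1,I_2,I_3)$ with $I_1\in Y$ consider the functions
$$
m_K=\langle\mu_K,I_1\rangle,\qquad f_K=\langle\mu_K,I_2+iI_3\rangle .
$$
For real $K$ we have $s_K=f_KI_2$. We extend $m_K$ and $f_K$ complex linearly in $K$, and we extend
all bilinear forms complex bilinearly. Put $\omega_+=\omega_2+i\omega_3$. This form has rank $2n$
on the complexified tangent space, since $I_2+iI_3=(\id+iI_1)I_2$. From \eqref{equiv} we get
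\begin{equation}\label{bracket}
-f_{[K,K']}=\omega_+(K,K')+2i\,(m_Kf_{K'}-f_Km_{K'}).
\end{equation}
Along a curve of frames the covariant derivative of $I_2+iI_3$ has the form
$\alpha(I_2+iI_3)+\beta I_1$, because $I_2+iI_3$ is a null vector. If $X$ is the velocity of the
projected curve in $M$, then \eqref{dmu} shows that the derivative of $f_K$ equals
\begin{equation}\label{df}
\omega_+(K,X)+\alpha f_K+\beta m_K .
\end{equation}

Fix a frame over $z\in Y$, let $x=\pi(z)$, and define the linear map
$$
j:\fb_x^{\Co}\to\bigl(T_x^{\Co}M/\ker\omega_+\bigr)\oplus\Co^2,\qquad j(K)=(K_x,m_K,f_K).
$$
The target has dimension $2n+2$, and the right-hand side of \eqref{bracket} is a symplectic form on
it. By assumption the image of $j$ is isotropic, so its dimension is at most $n+1$. Let
$\fb^0\subset\fb_x^\Co$ be given by the equation $f_K=0$ at our frame. Some $f_K$ does not vanish
there, hence $\dim j(\fb^0)\leq n$. By \eqref{df}, the differential $df_K$ at our frame depends
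only on $j(K)$. Therefore the covectors $df_K$, $K\in\fb^0$, span a space of dimension at most
$d=n$. In case (b) we have $K_0\in\fb^0$, $j(K_0)\neq0$ and $df_{K_0}=0$, so we may take $d=n-1$.

Let $K,K'\in\fb_x$ and $s_{K'}(z)\neq0$. Put $c=(s_K/s_{K'})(z)$. At our frame,
$$
d(f_K/f_{K'})=df_{K-cK'}/f_{K'},\qquad K-cK'\in\fb^0 .
$$
Consequently the differentials at $z$ of all the functions $s_K/s_{K'}$ on $Y$ lie in one complex
subspace of dimension at most $d$.

We finish with Bott's argument. Cover $Y$ by open sets $Y_i$ on which $L$ is trivialized by
sections $s_i=s_{K_i}$, where $K_i$ is a local section of $\fb$. Let $\nabla^i$ be the connection
over $Y_i$ with $\nabla^is_i=0$, and let $\chi_i$ be a partition of unity subordinate to the cover.
Over $Y_k$ the curvature of the connection $\sum_i\chi_i\nabla^i$ is
$$
\sum_i d\chi_i\wedge d\log(s_k/s_i).
$$
At each point this form lies in an ideal of the exterior algebra generated by $d$ covectors. Its
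$(d+1)$-st power is therefore zero, and $\ell^{d+1}|_Y=0$.
\end{proof}

Suppose now that $M$ is not locally symmetric, and let $2m\geq n$. Denote by $\fr$ the radical of
$\g$. If $\dim\fr\leq1$, then $\g$ is reductive, so $S^2\g$ contains a non-zero invariant element.
This contradicts Proposition~\ref{Casimir}, applied to a simply connected open subset of $M$; its
proof in Section~\ref{SecProp} uses only \eqref{dmu} and \eqref{equiv}. Thus $\dim\fr\geq2$. Let
$\fa$ be the last non-zero term of the derived series of $\fr$. It is an abelian characteristic
ideal of $\g$.

Assume first that $\dim\fa\geq2$. By Lemma~\ref{rank}, the sections $s_K$, $K\in\fa$, have no
common zero on $Z$. Lemma~\ref{vanishing}(a) with $Y=Z$ and $\fb=\fa$ gives $\ell^{n+1}=0$. Since
$2m+1\geq n+1$, we have $\ell^{2m+1}=0$. Integrating over the fibres, we obtain $p_1(Q)^m=0$.

Assume now that $\dim\fa=1$, and let $K_0$ be a local generator of $\fa$. By Lemma~\ref{rank},
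$\mu_{K_0}$ has no zeros. The points $\pm\mu_{K_0}/|\mu_{K_0}|$ form a submanifold $Y\subset Z$,
which is a double covering of $M$, and $s_{K_0}$ vanishes on $Y$. Let $\fb\subset\fr$ be the
preimage of the last non-zero term of the derived series of $\fr/\fa$. This is a characteristic
ideal of $\g$ with
$$
\fa\subset\fb,\qquad[\fb,\fb]\subset\fa,\qquad\dim\fb\geq2 .
$$
By Lemma~\ref{rank}, the sections $s_K$, $K\in\fb$, have no common zero. Hence
Lemma~\ref{vanishing}(b) gives $\ell^n|_Y=0$, and so $\pi^*p_1(Q)^m=\ell^{2m}$ vanishes on $Y$. A
finite covering induces an injective map on real cohomology. Thus again $p_1(Q)^m=0$, that is,
$[\Omega]^m=0$. \hfill$\Box$

\section{Proof of Theorem \ref{Examples}}

We use two standard constructions. Their proofs are local computations that do not depend on the
signature.

The first is the hyper-K\"ahler quotient \cite{HKLR}. Let a Lie group act freely and properly on a
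pseudo-hyper-K\"ahlerian manifold, preserving the structure and admitting an equivariant moment
map. If the orbits in the zero level are non-degenerate, then this level is a non-degenerate
submanifold, and its quotient, with the submersion metric, is pseudo-hyper-K\"ahlerian.

The second is Swann's correspondence \cite{Swann}; see \cite[Section~1]{ACDM} for indefinite
metrics. Let $(U,h,J_1,J_2,J_3)$ be pseudo-hyper-K\"ahlerian, with $4p+4$ positive and $4q$
negative directions, and let $E$ be a vector field with $\nabla E=\id$. Suppose that the fields
$J_aE$ generate a free action of $\SO(3)$ on $S=\{h(E,E)=1\}$. Then $S/\SO(3)$, with the submersion
metric, is pseudo-quaternionic-K\"ahlerian of positive scalar curvature and signature $(4p,4q)$.
In this section we keep this metric and do not rescale it to satisfy \eqref{RQ}.

\medskip\noindent\emph{The construction.}
Put $k=q-p-1\geq0$. Let $V$ be the space of triples $X=(u,\xi,w)$ of complex matrices with two
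columns, where $u$ and $\xi$ have $p+2$ rows and $w$ has $k$ rows. Define a Hermitian $2\times2$
matrix and a real quadratic form by
$$
G(X)=u^*\xi+\xi^*u-w^*w,\qquad h(X,X)=\tr G(X).
$$
Right multiplication by $\mathfrak{su}(2)$ makes $V$ a flat pseudo-hyper-K\"ahlerian space with
$4(p+2)$ positive and $4(p+2+k)$ negative directions. We write $|u|^2=\tr u^*u$, and $B_0$ denotes
the trace-free part of a $2\times2$ matrix $B$.

The abelian group $A=\U(1)\times\Real$ acts on $V$ by
$$
(u,\xi,w)\mapsto e^{i\theta}(u,\ \xi+i\tau u,\ w).
$$
The action preserves the structure, and it is free and proper on the set $u\neq0$. Its generators
are $K_1=iX$ and $K_2=(0,iu,0)$. Up to constant factors, their moment maps are $G(X)_0$ and
$(u^*u)_0$. Let
$$
\Lambda=\{X\in V\mid u\neq0,\ (u^*u)_0=0,\ G(X)_0=0\},\qquad
\Lambda_1=\{X\in\Lambda\mid h(X,X)=1\}.
$$
We have $h(K_2,K_2)=0$ and $h(K_1,K_2)=|u|^2$. Hence the orbits of $A$ are non-degenerate, with one
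positive and one negative direction. It follows that $U=\Lambda/A$ is pseudo-hyper-K\"ahlerian with
$4p+4$ positive and $4q$ negative directions.

The position vector is tangent to $\Lambda$ and orthogonal to the orbits of $A$. It descends to a
field $E$ on $U$ with $\nabla E=\id$. The fields $J_aE$ generate the action of $\SU(2)$ by right
multiplication. On $\Lambda$ the matrix $u$ has rank $2$, so the stabilizer of each point of $U$ is
$\{\pm1\}$. Therefore
$$
M=\Lambda_1/(\U(2)\times\Real)
$$
is pseudo-quaternionic-K\"ahlerian of positive scalar curvature and signature $(4p,4q)$, and
$\Lambda_1\to M$ is a pseudo-Riemannian submersion.

\medskip\noindent\emph{The retraction.}
The column space of $u$ defines a map $M\to N=\Gr_2(\Co^{p+2})$. Given the column space, $u$ is
determined modulo $\U(2)$ by the number $|u|>0$. The matrix $w$ is arbitrary, and $\xi$ runs over
an affine space on which $\Real$ acts by translations. Thus $M\to N$ is a fibre bundle with fibre
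$\Real^{4q}$, and $M$ is simply connected.

The points $(u,u,0)\in\Lambda_1$ define a section of this bundle. Its tangent space is represented
by the horizontal vectors $(v,v,0)$ with $u^*v=0$. They form a positive definite quaternionic
subspace, and the induced structure on $N$ is that of the Wolf space. The restriction of
$\Omega^p$ to $N$ is a volume form. This proves (iii).

\medskip\noindent\emph{Homogeneity.}
Consider the linear maps
$$
X\mapsto(\lambda Tu,\ \lambda^{-1}T\xi,\ w),\qquad
X\mapsto\bigl(u,\ \xi+D^*w+\tfrac12D^*Du+Bu,\ w+Du\bigr),
$$
where $\lambda>0$, $T\in\U(p+2)$, $B\in\mathfrak u(p+2)$, and $D$ is a complex $k\times(p+2)$
matrix. They preserve $G$ and $\Lambda_1$ and normalize the action of $\U(2)\times\Real$. So they
induce isometries of $M$.

Let $X\in\Lambda_1$. By a map of the first kind we make $u$ equal to the matrix $u_0$ whose upper
$2\times2$ block is $\frac12\id$ and whose other entries are zero. By a choice of $D$ we then make
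$w=0$. The equation $G(X)=\frac12\id$ now says that $u_0^*(\xi-u_0)$ is skew-Hermitian. Hence
$\xi-u_0=-Bu_0$ for some $B\in\mathfrak u(p+2)$, and $X$ can be moved to $(u_0,u_0,0)$. Thus $M$ is
homogeneous.

\medskip\noindent\emph{Completeness.}
The geodesics of $M$ are the projections of the horizontal geodesics of $\Lambda_1$, so it suffices
to show that $\Lambda_1$ is complete. The normal space of $\Lambda_1$ in $V$ is spanned by $X$ and
by the vectors $Xa$ and $(0,ub,0)$, where $a$ and $b$ are trace-free Hermitian matrices. Hence a
geodesic $X(t)$ with $h(X',X')=\varepsilon$ satisfies
\begin{equation}\label{geod}
u''=-\varepsilon u+ua,\qquad w''=-\varepsilon w+wa,\qquad \xi''=-\varepsilon\xi+\xi a+ub .
\end{equation}
Differentiating the equations $(u^*u)_0=0$ and $G(X)_0=0$ twice, we find
\begin{equation}\label{ab}
|u|^2a=-2\,(u'^*u')_0,\qquad |u|^2b=-a-2\,G(X')_0 .
\end{equation}
For the Euclidean scalar product $(u,v)=\mathrm{Re}\tr u^*v$, the matrix $ua$ is orthogonal to $u$
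and to $u'$. Put $\varphi=|u|^2$. The first equation in \eqref{geod} shows that
$$
e=|u'|^2+\varepsilon\varphi\qquad\text{and}\qquad\delta=\varphi\,|u'|^2-(u,u')^2\geq0
$$
are constant, and that
\begin{equation}\label{phi}
\varphi''=2e-4\varepsilon\varphi .
\end{equation}

Let the geodesic be defined on a bounded interval containing $0$. By \eqref{phi}, $\varphi$ is
bounded, and so is $|u'|^2=e-\varepsilon\varphi$. We claim that $\varphi$ is also bounded away from
zero. If $\delta>0$, this follows from $\varphi\,|u'|^2\geq\delta$. If $\delta=0$, then
$u'(0)=c\,u(0)$ for some $c\in\Real$. The first component of $X'(0)-cX(0)$ vanishes, and $h$ is
negative semi-definite on such vectors. Since $h(X,X)=1$ and $h(X,X')=0$, this gives
$$
\varepsilon+c^2\leq0 .
$$
Write $\varepsilon=-\kappa^2$ with $\kappa\geq|c|$. If $\kappa=0$, then $\varphi$ is constant.
Otherwise \eqref{phi} gives
$$
\varphi(t)=\varphi(0)\Bigl(\cosh\kappa t+\frac c\kappa\sinh\kappa t\Bigr)^2,
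$$
and this function has no real zero. The claim is proved.

By \eqref{ab}, $a$ is bounded. The equation for $w$ is then linear with bounded coefficients, so
$w$ and $w'$ are bounded. The matrix $b$ is an affine function of $\xi'$ with bounded coefficients,
so $\xi$ and $\xi'$ are bounded as well. Thus $(X,X')$ stays in a compact subset of $T\Lambda_1$,
and the geodesic extends. This proves (i).

\medskip\noindent\emph{The holonomy group.}
The function $\varphi=|u|^2$ descends to $M$, and it takes all positive values. By \eqref{phi},
along every geodesic $\gamma$ of $M$,
\begin{equation}\label{third}
(\varphi\circ\gamma)'''+4g(\gamma',\gamma')\,(\varphi\circ\gamma)'=0 .
\end{equation}
Suppose that $M$ is locally symmetric. Being complete and simply connected, it is then one of the
symmetric spaces of \cite{AC05}; the list is reproduced in \cite{Bez}. Each of them is a real form
of a complexified Wolf space. In dimension at least $8$ the complexification has rank one only for
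$\Sp(p+1,q)/(\Sp(1)\times\Sp(p,q))$. This space retracts onto $\HP^p$, whereas
$H^2(M,\mathbb Z_2)=H^2(N,\mathbb Z_2)\neq0$. So the rank is at least two.

Fix $x\in M$. The regular semisimple elements are dense in $T_xM$, and each of them lies in a
Cartan subspace $\fc\subset T_xM$, which is abelian, non-degenerate and of dimension at least two
\cite{KR}. The exponential map takes all affine lines in $\fc$ to geodesics and preserves their
speed. Hence the function $\psi=\varphi\circ\exp_x|_{\fc}$ satisfies
$\partial_v^3\psi+4g(v,v)\partial_v\psi=0$ for all $v\in\fc$. Choose orthonormal coordinates on
$\fc$ with signs $\varepsilon_i$. For $i\neq j$, polarization gives
$$
\psi_{iii}=-4\varepsilon_i\psi_i,\qquad\psi_{iij}=-\tfrac43\varepsilon_i\psi_j .
$$
Comparing the two resulting expressions for $\psi_{iiij}$, we get $\psi_{ij}=0$, and then
$\psi_j=0$. Thus $d\varphi$ vanishes on a dense subset of $T_xM$. Since $x$ is arbitrary, $\varphi$
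is constant, which is a contradiction. So $M$ is not locally symmetric. Since $p\neq q$, its
holonomy group is $\Sp(1)\cdot\Sp(p,q)$ by \cite[Corollary~1]{Bez}. This proves (ii).

\medskip\noindent\emph{The other Wolf spaces.}
Let $N\neq\HP^p$ be a Wolf space of dimension $4p$, and let $F$ be the identity component of its
isometry group. Let $(C,h_C,J_a,E)$ be the Riemannian hyper-K\"ahler cone over the bundle $\Sigma$
of admissible frames of $N$. The group $F$ acts on $C$ preserving this structure. It is transitive
on $\Sigma$, because its isotropy on $N$ contains $\Sp(1)$.

We endow $U=TC$ with the complete lifts of $h_C$, $J_a$ and $E$, in the sense of Yano and Kobayashi
\cite{YK}. The Levi-Civita connection of the lifted metric $h$ is the lift of that of $h_C$, and
the lifts of parallel tensors are parallel. Hence $U$ is pseudo-hyper-K\"ahlerian of neutral
signature, and the lifted field again satisfies $\nabla E=\id$. The fibres of $TC\to C$ are totally
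isotropic. Writing the points of $U$ as $(u,\xi)$ with $\xi\in T_uC$, we have
$$
S=\{(u,\xi)\mid 2h_C(E_u,\xi)=1\}.
$$
The group $\SO(3)$ acts freely on $S$, so $M=S/\SO(3)$ has signature $(4p,4p+4)$. It is a bundle
over $N$ with contractible fibres. Since $\mathcal L_Eh_C=2h_C$ and $\mathcal L_EJ_a=0$, the
section $\xi=\frac12E$ embeds $C$ into $U$ isometrically, preserving $J_a$ and $E$. This gives
(iii).

The structure of $U$ is preserved by $F$, and by the translations $\xi\mapsto\xi+K_u$, where $K$
belongs to the Lie algebra of $F$. It is also preserved by the lift of the dilation of $C$ with
factor $\lambda$ followed by the map $\xi\mapsto\lambda^{-2}\xi$. The vectors $K_u$ span
$E_u^\perp$, so these maps generate a group transitive on $S$.

A geodesic of $S$ satisfies $\nabla_{X'}X'=-\varepsilon E$ in $U$. This means that $u(t)$ solves
the equation $\nabla_{u'}u'=-\varepsilon E$ in $C$, and $\xi(t)$ solves its linearization along
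$u(t)$. Put $\varphi=h_C(E_u,E_u)$ and replace $(u,u')$ by $h_C(E_u,u')$. Then $e$ and $\delta$ are
again constant and \eqref{phi} holds. If $\delta=0$, then $X'(0)-cE$ is tangent to a fibre of $TC$
for some $c$, so $\varepsilon+c^2=0$. As before, on a bounded interval $(u,u')$ stays in a compact
subset of $TC$. The equation for $\xi$ is linear, so the geodesic extends. This gives (i).

Finally, $H^2(N,\mathbb Z_2)\neq0$ for every Wolf space other than $\HP^p$ \cite{Salamon}, and
$\varphi$ is a non-constant function on $M$ satisfying \eqref{third}. So the proof of (ii) applies
without change. \hfill$\Box$

\section{Proof of Proposition \ref{Casimir}}\label{SecProp}

Let $K_i$ be a basis of $\ff$, put $\mu_i=\mu_{K_i}$, and let $\sum c^{ij}K_i\otimes K_j$ be a
non-zero invariant symmetric tensor. We contract the moment map with itself, as is done with the
Killing form in Swann's study of nilpotent orbits \cite{Swann}. Put
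$$
\sigma=\sum_{i,j}c^{ij}\mu_i\otimes\mu_j\in\Gamma(S^2Q).
$$
By \eqref{equiv}, $\mathcal L_K\sigma=0$ for all $K\in\ff$. Since $\ff$ spans each tangent space,
the eigenvalues of $\sigma$ with respect to the Euclidean metric of $Q$ are constant. Locally we
may therefore choose an admissible frame $I_1,I_2,I_3$ of eigenvectors, and then
$(\nabla_X\sigma)(I_a,I_a)=0$ for each $a$. On the other hand, \eqref{dmu} gives
$$
(\nabla_X\sigma)(I_a,I_a)=2\,\omega_a(V_a,X),\qquad\text{where}\quad
V_a=\sum_{i,j}c^{ij}\langle\mu_i,I_a\rangle K_j .
$$
Hence $V_1=V_2=V_3=0$, that is,
\begin{equation}\label{muK}
\sum_{i,j}c^{ij}\mu_i\otimes K_j=0\quad\text{on }M .
\end{equation}

Fix a point $x$ and an admissible frame at $x$. Consider the Killing fields
$$
E_a=\sum_{i,j}c^{ij}\langle\mu_i(x),I_a\rangle K_j\in\ff,
$$
whose coefficients are now constants. By \eqref{muK} they vanish at $x$. Define the self-adjoint
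endomorphism $P$ of $T_xM$ by $PX=\sum c^{ij}g(K_i,X)K_j$. Differentiating \eqref{muK} and using
\eqref{dmu}, we get
$$
(\nabla E_a)_x=PI_a .
$$
The left-hand side is skew-adjoint, so $P$ commutes with each $I_a$. Therefore $(\nabla E_a)_x$
anticommutes with $I_b$ for $b\neq a$. Conjugation by $I_b$ preserves $Q_x$ and fixes its
centralizer pointwise. So the component of $(\nabla E_a)_x$ in this centralizer is zero, and
$(\nabla E_a)_x\in Q_x$.

If all $E_a$ were zero for every $x$, then $\sum_ic^{ij}\mu_i=0$ for all $j$. Since
$K\mapsto\mu_K$ is injective, all $c^{ij}$ would vanish. Thus $E_a\neq0$ for some $x$ and $a$. This
Killing field vanishes at $x$, so $(\nabla E_a)_x$ is a non-zero element of $Q_x$, i.e.\ a non-zero
multiple of a complex structure. In normal coordinates at $x$ the flow of $E_a$ is a linear
periodic flow that contains $-\id$. Hence the geodesic symmetry at $x$ is a local isometry, and
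$\nabla R=0$ at $x$. By local homogeneity, $\nabla R=0$ everywhere. \hfill$\Box$

\section{Proof of corollaries}

If $N\subset M$ is a compact non-degenerate quaternionic submanifold of dimension $4m$, then
$\Omega^m$ restricts to a volume form on $N$, and so $[\Omega]^m\neq0$. Corollary~\ref{C1} now
follows from Theorem~\ref{Main}; for its first statement take $N=M$. A reductive Lie algebra has an
invariant non-degenerate symmetric bilinear form. The inverse of this form is a tensor as in
Proposition~\ref{Casimir}, which gives Corollary~\ref{C2}. In Corollary~\ref{C3}, the case
$q\leq p$ is contained in Corollary~\ref{C1}, and for $q>p$ a non-symmetric example is provided by
Theorem~\ref{Examples}. \hfill$\Box$

\end{document}
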